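\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\git}{/\!\!/}

\title[An elementary retraction for nilpotent representations]{An elementary retraction for spaces of nilpotent representations in reductive groups}
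\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a finitely generated nilpotent group and let $K$ be a maximal compact subgroup of a real or complex reductive linear algebraic group $G$. Bergeron proved that $\Hom(\Gamma,K)$ is a $K$--equivariant strong deformation retract of $\Hom(\Gamma,G)$. We give a short proof which, once $G$ is written as a self-adjoint matrix group, uses only linear algebra and compactness. It needs neither a gradient flow nor the \L ojasiewicz inequality, and it treats the real and complex cases together. The corresponding theorem for character varieties follows as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a linear algebraic group and let $\Gamma$ be a group with generators $\gamma_1,\ldots,\gamma_r$. Evaluation on the generators identifies $\Hom(\Gamma,G)$ with a closed subset of $G^r$, on which $G$ acts by conjugation. (All topologies in this paper are the classical ones.) When $G$ is reductive, the polar decomposition retracts it onto a maximal compact subgroup $K$, but this retraction does not respect the relations of $\Gamma$. Our purpose is to give an elementary proof of the following theorem of Bergeron \cite{Be}.

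\begin{named}{Theorem I}
Suppose that $G$ is the group of complex points of a reductive linear algebraic group, or the group of real points of such a group defined over $\R$. It need not be connected. For every maximal compact subgroup $K\subset G$ and every finitely generated nilpotent group $\Gamma$, the space $\Hom(\Gamma,G)$ admits a $K$--equivariant strong deformation retraction onto $\Hom(\Gamma,K)$.
\end{named}

Examples in \cite{Be} show that neither reductivity nor nilpotency can simply be omitted. The theorem has a companion for character varieties, also from \cite{Be}, which our argument recovers.

\begin{named}{Theorem II}
For $\Gamma$, $G$ and $K$ as in Theorem I, the subspace $\Hom(\Gamma,K)/K$ is a strong deformation retract of $\Hom(\Gamma,G)\git G$.
\end{named}

We keep Bergeron's two-stage plan. Regard a representation as an $r$--tuple of matrices and call it \emph{minimal} if no $G$--conjugate has smaller Frobenius norm. One first retracts $\Hom(\Gamma,G)$ onto the set $\M$ of minimal representations, the \emph{Kempf--Ness set}, and then retracts $\M$ onto $\Hom(\Gamma,K)$. Both stages depend on the next statement, whose first assertion is the third main result of \cite{Be}.

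\begin{named}{Theorem III}
Let $\Gamma$, $G$ and $K$ be as in Theorem I, with $G$ realized as a self-adjoint matrix group as in Section~\ref{sec:groups}. A representation $\rho\in\Hom(\Gamma,G)$ is minimal if and only if every matrix in $\rho(\Gamma)$ is normal. Moreover, for every $\rho\in\Hom(\Gamma,G)$,
\[
\inf_{g\in G}\|g\cdot\rho\|^2=\sum_{i=1}^r\ \sum_{\lambda}|\lambda|^2,
\]
where $\lambda$ runs over the eigenvalues of $\rho(\gamma_i)$, counted with multiplicity.
\end{named}

The simplification lies in how each step is proved. We use a single inequality: if a positive definite $p\in G$ carries one nearly minimal vector to another, then the two vectors are close, \emph{however large $p$ may be}. Consequently, if we conjugate by one positive matrix after another and the norm approaches its infimum fast enough, then the representations themselves converge. This gives the first stage. The equality case, applied along the lower central series, gives Theorem III. The second stage is then the ordinary polar retraction $a\mapsto a(a^*a)^{-t/2}$.

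\subsection{Historical remarks}
For abelian $\Gamma$, the retraction of representation spaces was obtained by Pettet and Souto \cite{PS} by homotopy-theoretic methods, and the idea of scaling eigenvalues comes from their paper. Florentino and Lawton treated the character varieties of free and of abelian groups in \cite{FL1,FL2}. The only earlier proof of Theorem I in full generality that we know of is that of \cite{Be}; the later work \cite{FL3} builds on it.

That proof obtains the first stage from the theorem of Neeman \cite{Ne} and Schwarz \cite{Sc}, in which the \L ojasiewicz inequality is used to show that a gradient flow converges. (Wallach \cite{Wa} gives an exposition, and also an elementary argument for the weaker statement that each trajectory converges modulo $K$.) It identifies $\M$ by means of the Kempf--Ness Theorem \cite{KN}, Richardson's criterion for closed orbits \cite{Ri} and the structure theory of nilpotent algebraic groups. It takes the scaling map from \cite{PS}, and it reaches the real case through the work of Richardson and Slodowy \cite{RS}. Our proof of Theorem I uses none of these results. Its only input beyond elementary facts is Mostow's normalization of the pair $(G,K)$, which is also the starting point of \cite{Be}.

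Two of our tools have clear antecedents. Lemma~\ref{lem:mid} is a quantitative form of the convexity exploited by Kempf and Ness, modelled on the use of the parallelogram law to find nearest points in Hilbert space. Related estimates for the distance to a minimal vector appear in \cite[Section 5]{AMN}, and we claim no novelty for the inequality itself. The penalized minimization of Lemma~\ref{lem:prox} is a variant of Moreau's proximal map \cite{Mor}, which Jost \cite{Jo} used in nonpositive curvature. What we believe to be new is their combination in Proposition~\ref{prop:retract}, together with the commutator argument of Lemma~\ref{lem:central}.

\subsection{Outline of the paper}
Section~\ref{sec:groups} fixes the matrix realization of $G$. Section~\ref{sec:actions} proves the inequality and constructs the retraction onto minimal vectors. We prove Theorem III in Section~\ref{sec:variety}, carry out the scaling in Section~\ref{sec:scaling}, and deduce Theorems I and II in Section~\ref{sec:proofs}. Appendix~\ref{app}, which is not needed for these results, shows that one more paragraph yields the Neeman--Schwarz Theorem in general.

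\section{Self-adjoint groups}\label{sec:groups}

Let $G$ and $K$ be as in Theorem I, and let $\mathbb F$ be $\C$ or $\R$ accordingly. We write $a^*$ for the conjugate transpose of a matrix $a$ and $\|a\|^2=\tr(a^*a)$ for its squared Frobenius norm. The following normalization is classical \cite{Mos}; see also \cite[Chapter 5]{OV}.

\begin{theorem}[Mostow]
The group $G$ can be realized as a subgroup of some $\SL_n\mathbb F$ that is defined by polynomial equations and is stable under $g\mapsto g^*$, in such a way that $K=G\cap\SU_n$.
\end{theorem}

Here the last condition can be arranged because $G\cap \SU_n$ is a maximal compact subgroup and any two of these are conjugate. We fix such a realization, and from now on the choice of $\mathbb F$ plays no role.

Let $P$ be the set of positive definite Hermitian matrices in $G$. Since determinants equal $1$, both $G$ and $P$ are closed in $M_n\C$, and the inequality of arithmetic and geometric means gives
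\begin{equation}\label{eq:amgm}
\|g\|^2\geq n=\|I\|^2\qquad(g\in G).
\end{equation}
Put $|g|=(g^*g)^{1/2}$. We recall Chevalley's argument for the polar decomposition.

\begin{lemma}\label{lem:polar}
If $g\in G$ and $t\in\R$, then $|g|^t\in P$. Hence $g$ is uniquely a product $kp$ with $k\in K$ and $p\in P$, namely with $p=|g|$.
\end{lemma}

\begin{proof}
Let $f$ be a polynomial vanishing on $G$. Diagonalizing $g^*g$ shows that $f((g^*g)^t)$ is a finite sum $\sum c_\mu\mu^t$ over distinct $\mu>0$. It vanishes for all integers $t$, so all $c_\mu$ are zero by Vandermonde. Thus $(g^*g)^t\in G$ for all real $t$. The rest is the polar decomposition of matrices.
\end{proof}

\section{Linear actions}\label{sec:actions}

This section does not involve $\Gamma$.

\begin{definition}
A \emph{self-adjoint $G$--module} is a finite-dimensional real or complex inner product space $V$ with a continuous linear action of $G$ such that
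\begin{enumerate}
\item $K$ preserves the norm, and
\item for each $p\in P$ there are an orthonormal basis $(b_i)$ and numbers $\lambda_i>0$ with $p^t\cdot b_i=\lambda_i^t\,b_i$ for all $t\in\R$.
\end{enumerate}
For $v\in V$ we set
\[
m(v)=\inf_{g\in G}\|g\cdot v\|^2,\qquad e(v)=\|v\|^2-m(v)\geq 0 .
\]
We call $e(v)$ the \emph{excess} of $v$, and say that $v$ is \emph{minimal} if $e(v)=0$.
\end{definition}

The function $m$ is $G$--invariant and $e$ is $K$--invariant.

\begin{example}
The space $M_n\C$ with the Frobenius norm is a self-adjoint $G$--module, both under conjugation and under left multiplication. Indeed, if $p$ is diagonal with entries $d_1,\ldots,d_n$ in an orthonormal basis of $\C^n$, then $p^t$ multiplies the corresponding matrix unit $E_{ij}$ by $(d_i/d_j)^t$ in the first case and by $d_i^t$ in the second. Orthogonal direct sums of self-adjoint modules are self-adjoint.
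\end{example}

In the rest of the section, $V$ is a self-adjoint $G$--module.

\subsection{The midpoint inequality}

\begin{lemma}\label{lem:mid}
For $v\in V$, $p\in P$ and $0\leq t\leq1$,
\[
\|p^t\cdot v-v\|^2\leq e(v)+e(p\cdot v).
\]
In particular, if $v$ is minimal and $g\in G$ satisfies $\|g\cdot v\|=\|v\|$, then $|g|\cdot v=v$.
\end{lemma}

\begin{proof}
Write $v=\sum v_ib_i$ in a basis as in (2). Since $|\lambda_i^t-1|\leq|\lambda_i-1|$, we have
\[
\|p^t\cdot v-v\|^2\leq\sum_i(\lambda_i-1)^2|v_i|^2=\|p\cdot v\|^2+\|v\|^2-2\|p^{1/2}\cdot v\|^2 .
\]
As $p^{1/2}\in G$, we have $\|p^{1/2}\cdot v\|^2\geq m(v)=m(p\cdot v)$, and the inequality follows. For the last claim take $p=|g|$ and $t=1$; both excesses vanish because $p\cdot v$ and $g\cdot v$ have the same norm.
\end{proof}

\subsection{Penalized minimization}
The infimum $m(v)$ need not be attained. A small penalty repairs this and singles out one minimizer in $P$.

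\begin{lemma}\label{lem:prox}
Fix $\eps>0$. For each $v\in V$, the function
\[
F_v(g)=\|g\cdot v\|^2+\eps^2\|g\|^2
\]
attains its minimum over $G$ at exactly one point $p_\eps(v)$ of $P$. Moreover:
\begin{enumerate}
\item $p_\eps\colon V\to P$ is continuous, and $p_\eps(k\cdot v)=k\,p_\eps(v)\,k^{-1}$ for $k\in K$.
\item $\|p_\eps(v)\cdot v\|\leq\|v\|$, and $p_\eps(v)=I$ if $v$ is minimal.
\end{enumerate}
\end{lemma}

\begin{proof}
The sublevel sets of $F_v$ are compact and $F_v(g)=F_v(|g|)$, so there is a minimizer $p\in P$. Suppose that $q\in P$ is another. Consider the module $V\oplus M_n\C$, with left multiplication on the second summand. In it, $F_v(g)=\|g\cdot(v,\eps I)\|^2$. Thus $w=(p\cdot v,\eps p)$ is minimal and $qp^{-1}\cdot w$ has the same norm as $w$. By Lemma~\ref{lem:mid}, $|qp^{-1}|$ fixes $w$. Looking at the second summand gives $|qp^{-1}|=I$. So $q\in Kp$, and $q=p$ by Lemma~\ref{lem:polar}.

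Equivariance follows from uniqueness, since $F_{k\cdot v}(kgk^{-1})=F_v(g)$. The inequality $F_v(p)\leq F_v(I)$ yields $\|p\|^2\leq n+\|v\|^2/\eps^2$ and, with \eqref{eq:amgm}, also $\|p\cdot v\|\leq\|v\|$. If $v_j\to v$, then the sequence $p_\eps(v_j)$ is therefore bounded. Each of its accumulation points lies in $P$ and minimizes $F_v$, so it equals $p_\eps(v)$. This proves continuity. Finally, if $v$ is minimal then $I$ minimizes both terms of $F_v$.
\end{proof}

\subsection{The retraction onto minimal vectors}
We now apply these minimizers repeatedly, with a rapidly shrinking penalty.

\begin{proposition}\label{prop:retract}
Let $X\subset V$ be closed and $G$--invariant, and suppose that $m$ is continuous on $X$. Then there is a $K$--equivariant strong deformation retraction $(\varphi_t)_{0\leq t\leq 1}$ of $X$ onto its set of minimal vectors, with $\varphi_t(v)\in G\cdot v$ for $t<1$ and $\varphi_1(v)\in\overline{G\cdot v}$.
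\end{proposition}

\begin{proof}
We first choose, for each integer $j\geq1$, a number $\eps_j>0$ such that
\begin{equation}\label{eq:choice}
e\bigl(p_{\eps_j}(v)\cdot v\bigr)<4^{-j}\qquad\text{for all $v\in X$ with $\|v\|\leq j$}.
\end{equation}
The sets
\[
U_g=\{v\in X:\|g\cdot v\|^2<m(v)+4^{-j}/2\},\qquad g\in G,
\]
cover $X$, and they are open in $X$ because $m$ is continuous there. Finitely many of them cover the compact set $\{v\in X:\|v\|\leq j\}$. Take $\eps_j$ so small that $\eps_j^2\|g\|^2<4^{-j}/2$ for these finitely many $g$. If $v$ lies in one of these sets $U_g$, then
\[
\|p_{\eps_j}(v)\cdot v\|^2\leq\|g\cdot v\|^2+\eps_j^2\|g\|^2<m(v)+4^{-j},
\]
which is \eqref{eq:choice}.

Define maps $f_s\colon X\to X$ for $s\geq0$ by $f_0(v)=v$ and
\[
f_{j+t}(v)=p_{\eps_{j+1}}\bigl(f_j(v)\bigr)^t\cdot f_j(v)\qquad(j=0,1,2,\ldots;\ 0\leq t\leq1).
\]
Then $f_s(v)\in G\cdot v$. By Lemma~\ref{lem:prox}, the family $f_s$ is continuous in $(s,v)$, is $K$--equivariant, fixes minimal vectors, and satisfies $\|f_j(v)\|\leq\|v\|$ for all integers $j$.

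Now let $j\geq1$ be an integer with $\|v\|\leq j$. By \eqref{eq:choice} we have $e(f_j(v))<4^{-j}$ and $e(f_{j+1}(v))<4^{-j-1}$, so Lemma~\ref{lem:mid} gives
\[
\|f_{j+t}(v)-f_j(v)\|\leq 2^{1-j}\qquad(0\leq t\leq1).
\]
Summing, we get $\|f_s(v)-f_j(v)\|\leq2^{2-j}$ for all real $s\geq j$. Hence, as $s\to\infty$, the maps $f_s$ converge uniformly on bounded subsets of $X$ to a continuous map $f_\infty$. The point $f_\infty(v)$ lies in $\overline{G\cdot v}\subset X$, and it is minimal because $e$ is continuous on $X$. Put $\varphi_t=f_{t/(1-t)}$ for $t<1$ and $\varphi_1=f_\infty$.
\end{proof}

\section{The representation variety}\label{sec:variety}

Let $\Gamma$ be nilpotent, with generators $\gamma_1,\ldots,\gamma_r$. We view $\Hom(\Gamma,G)$ as a closed $G$--invariant subset of the self-adjoint module $(M_n\C)^r$, where $G$ acts by simultaneous conjugation. Thus $\|\rho\|^2=\sum_i\|\rho(\gamma_i)\|^2$. Let $\M$ be the set of minimal vectors in $\Hom(\Gamma,G)$. Nilpotency enters only through the following lemma.

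\begin{lemma}\label{lem:central}
Let $\rho\in\M$ and $N=\rho(\Gamma)$. Then $|a|$ centralizes $N$ for every $a\in N$.
\end{lemma}

\begin{proof}
Write $[a,b]=aba^{-1}b^{-1}$, and let $N_0=N$ and $N_{j+1}=[N_j,N]$. We make two observations.

\smallskip
(a) \emph{If $N_{j+1}\subset K$ and $a\in N_j$, then $|a|$ centralizes $N$.} For each $b\in N$, the matrix $aba^{-1}=[a,b]\,b$ is a unitary matrix times $b$, so it has the same norm as $b$. Hence $\|a\cdot\rho\|=\|\rho\|$, and Lemma~\ref{lem:mid} gives $|a|\cdot\rho=\rho$.

\smallskip
(b) \emph{If $a\in N_1$ and $|a|$ centralizes $N$, then $a\in K$.} Let $E\subset\C^n$ be an eigenspace of $|a|$, with eigenvalue $\lambda>0$. It is $N$--invariant and $a$ is a product of commutators in $N$, so $\det(a|_E)=1$. But $a$ multiplies all lengths in $E$ by $\lambda$. Therefore $\lambda=1$, and so $|a|=I$.

\smallskip
For $j\geq1$, these observations show that $N_{j+1}\subset K$ implies $N_j\subset K$. Since $N_j$ is trivial for large $j$, we conclude that $N_1\subset K$. Now apply (a) with $j=0$.
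\end{proof}

\begin{proof}[Proof of Theorem III]
If $\rho\in\M$ and $a\in\rho(\Gamma)$, then $a$ commutes with $|a|^2=a^*a$. That is, $aa^*a=a^*aa$, and so $a$ is normal.

Let $S(\rho)$ denote the sum of squared moduli of eigenvalues in the statement. The function $S$ is continuous and $G$--invariant, and $S(\rho)=\|\rho\|^2$ when $\rho(\Gamma)$ consists of normal matrices. Given any $\rho\in\Hom(\Gamma,G)$, choose a point $\rho'$ of least norm in the closed $G$--invariant set $\overline{G\cdot\rho}\subset\Hom(\Gamma,G)$. Then $\rho'\in\M$, so its image consists of normal matrices, and
\[
m(\rho)=\|\rho'\|^2=S(\rho')=S(\rho).
\]
This is the asserted formula. In particular, if $\rho(\Gamma)$ consists of normal matrices, then $m(\rho)=\|\rho\|^2$ and $\rho\in\M$.
\end{proof}

\section{The scaling operation}\label{sec:scaling}

By Theorem III, $\M$ contains $\Hom(\Gamma,K)$. On $\M$, the polar retraction of $G$ does respect the relations of $\Gamma$.

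\begin{proposition}\label{prop:scale}
The formula
\[
\sigma_t(\rho)(\gamma)=\rho(\gamma)\,|\rho(\gamma)|^{-t}\qquad(0\leq t\leq1)
\]
defines a $K$--equivariant strong deformation retraction of $\M$ onto $\Hom(\Gamma,K)$.
\end{proposition}

\begin{proof}
Let $\rho\in\M$ and $a,b\in\rho(\Gamma)$. By Lemma~\ref{lem:central}, $|a|$ commutes with $b$. Being Hermitian, it also commutes with $b^*$, and hence with $|b|$. So $|ab|^2=b^*|a|^2b=|a|^2|b|^2$, and
\[
ab\,|ab|^{-t}=ab\,|a|^{-t}|b|^{-t}=\bigl(a|a|^{-t}\bigr)\bigl(b|b|^{-t}\bigr).
\]
Thus $\sigma_t(\rho)$ is a homomorphism, with values in $G$ by Lemma~\ref{lem:polar}. The matrices $a$, $a^*$ and $|a|$ commute, so $a|a|^{-t}$ is normal, and $\sigma_t(\rho)\in\M$ by Theorem III. The formula is continuous in $(t,\rho)$ and $K$--equivariant. It gives $\rho$ when $t=0$ or $\rho(\Gamma)\subset K$, and it gives a representation in $K$ when $t=1$.
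\end{proof}

\section{Proofs of Theorem I and Theorem II}\label{sec:proofs}

\begin{proof}[Proof of Theorem I]
Eigenvalues depend continuously on a matrix, so the formula in Theorem III shows that $m$ is continuous on $\Hom(\Gamma,G)$. Proposition~\ref{prop:retract} therefore gives a $K$--equivariant strong deformation retraction $\varphi_t$ of $\Hom(\Gamma,G)$ onto $\M$. Follow it by the retraction $\sigma_t$ of Proposition~\ref{prop:scale}.
\end{proof}

We recall what the quotient in Theorem II means. The closure of each orbit in $\Hom(\Gamma,G)$ contains exactly one closed orbit \cite{Lu,RS}. The space $\Hom(\Gamma,G)\git G$ is the set of closed orbits, with the quotient topology for the map $\pi$ that sends $\rho$ to the closed orbit in $\overline{G\cdot\rho}$. Over $\C$, this is the space underlying the affine quotient of geometric invariant theory \cite{Ne,Sc}.

\begin{proof}[Proof of Theorem II]
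Since $\varphi_1(\rho)\in\overline{G\cdot\rho}$, we have $\pi=\pi|_{\M}\circ\varphi_1$. As $\pi$ is a quotient map and both factors are continuous, $\pi|_{\M}$ is a quotient map as well.

We claim that its fibres are the $K$--orbits. Let $O$ be a closed orbit and choose $\tau\in O$ of least norm, so that $\tau\in\M$. If $\rho\in\M$ and $\pi(\rho)=O$, then $k_jp_j\cdot\rho\to\tau$ for some $k_j\in K$ and $p_j\in P$. By continuity of $e$, we get $e(p_j\cdot\rho)\to e(\tau)=0$, so $p_j\cdot\rho\to\rho$ by Lemma~\ref{lem:mid}. As $K$ is compact, $\tau\in K\cdot\rho$. This proves the claim.

Hence $\pi$ induces a homeomorphism $\M/K\cong\Hom(\Gamma,G)\git G$. The equivariant homotopy $\sigma_t$ descends to a strong deformation retraction of $\M/K$ onto $\Hom(\Gamma,K)/K$.
\end{proof}

\appendix
\section{Arbitrary linear actions}\label{app}

For nilpotent representations, the continuity of $m$ came from an explicit formula. In fact the continuity hypothesis of Proposition~\ref{prop:retract} always holds. The proof reduces to diagonal matrices, an idea used for the Brascamp--Lieb constant in \cite{BBCF} and for real geometric invariant theory in \cite{BL}.

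\begin{proposition}
The function $m$ is continuous on every self-adjoint $G$--module $V$.
\end{proposition}

\begin{proof}
As an infimum of continuous functions, $m$ is upper semicontinuous. For the other direction, we use the standard fact that there is an abelian subgroup $A\subset P$ such that every element of $P$ is $K$--conjugate into $A$; see \cite[Proposition 7.29]{Kn}, applied to the identity component of $G$. Take orthonormal coordinates on $V$ in which $A$ acts diagonally.

Let $v_j\to v$, and choose $a_j\in A$ and $k_j\in K$ with $\|a_jk_j\cdot v_j\|^2<m(v_j)+1/j$. After passing to a subsequence that realizes $\liminf m(v_j)$, we may assume $k_j\to k$. Fix $0<c<1$. For large $j$, each coordinate of $k_j\cdot v_j$ has modulus at least $c$ times that of the same coordinate of $k\cdot v$. Since $a_j$ is diagonal,
\[
m(v_j)+1/j>\|a_jk_j\cdot v_j\|^2\geq c^2\|a_jk\cdot v\|^2\geq c^2m(v).
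\]
Letting $j\to\infty$ and then $c\to1$ gives $\liminf m(v_j)\geq m(v)$.
\end{proof}

Proposition~\ref{prop:retract} therefore applies to every closed $G$--invariant subset of a self-adjoint module. This is the retraction theorem of Neeman and Schwarz \cite[Theorem 5.1]{Sc}, together with its real version \cite[Theorem 9.1]{RS}.

\end{document}
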